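\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}
\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\rRe{\mathrm{Re}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\vG{\varGamma}
\def\vL{\varLambda}
\def\vO{\varOmega}
\def\ba{\boldsymbol{a}}
\def\bc{\boldsymbol{c}}
\def\bd{\boldsymbol{d}}
\def\be{\boldsymbol{e}}
\def\bff{\boldsymbol{f}}
\def\bk{\boldsymbol{k}}
\def\bm{\boldsymbol{m}}
\def\bp{\boldsymbol{p}}
\def\bv{\boldsymbol{v}}
\def\0{\boldsymbol{0}}
\def\1{\boldsymbol{1}}
\def\cfL{\mbox{\Large \boldmath $\mathrm{K}$}}

\title{\bf Contiguous Relations, Telescoping \\ and
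Continued Fractions for $\mbox{\boldmath ${}_3F_2(1)$}$\thanks{MSC (2020):
Primary 33C20; Secondary 30B70, 39A06. Keywords: generalized hypergeometric
series; continued fraction; contiguous relation; Casoratian.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the exact error estimates of Ebisu and Iwasaki for
continued fraction expansions of ratios of ${}_3F_2(1)$ series.
It needs neither Laplace's method nor a second hypergeometric solution of the
recurrence. The error is expressed by a sum along a lattice path, and this sum
telescopes to leading order. The argument also removes their additional
conditions on the shift vector and improves the relative error from
$O(n^{-1/2})$ to $O(n^{-1})$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec:intro}

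Continued fractions have been built from contiguous relations since Gauss
\cite{Gauss} treated the series ${}_2F_1$ in 1813. For ${}_3F_2(1)$ the
three-term relations between nearest neighbors were worked out by Bailey
\cite{Bailey} in 1954 and Wilson \cite{Wilson} in 1977, and those with arbitrary
integer shifts by Ebisu and Iwasaki \cite{EI1}. In 2017 the last two authors
\cite{EI2} used these relations to construct infinitely many continued fractions,
and found the leading term of the truncation error of each, including its
constant. Iwasaki \cite{Iwasaki} then did the same for Gauss's continued fraction.

The simplest case concerns the series
\[
{}_3F_2\!\begin{pmatrix} 1, & a_1, & a_2 \\ & b_1, & b_2 \end{pmatrix}
= \sum_{h=0}^{\infty} \frac{(a_1;\,h)\,(a_2;\,h)}{(b_1;\,h)\,(b_2;\,h)},
\qquad (a;\,h) := \frac{\vG(a+h)}{\vG(a)}.
\]
Put $\hat q(0) = \hat r(0) = 1$ and $\hat r(1) = -1$, and define the other
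$\hat q(n)$ and $\hat r(n)$ by Table \ref{tab:qr}.

\begin{table}[t]
\begin{align*}
\hat q(3n+1) &= \frac{(3n+b_1)(3n+b_2)-(2n+1)(2n+a_1)}{(2n+a_1)(2n+a_2)}, \\
\hat q(3n+2) &= \frac{(3n+b_1+1)(3n+b_2+1)-(2n+a_1+1)(2n+a_2+1)}{(2n+1)(2n+a_2+1)}, \\
\hat q(3n+3) &= \frac{(3n+b_1+2)(3n+b_2+2)-(2n+2)(2n+a_2+2)}{(2n+2)(2n+a_1+1)}, \\
\hat r(3n+2) &= -\frac{(n+b_1-a_1)(n+b_2-a_1)}{(2n+a_1)(2n+a_2)}, \\
\hat r(3n+3) &= -\frac{(n+b_1-a_2)(n+b_2-a_2)}{(2n+1)(2n+a_2+1)}, \\
\hat r(3n+4) &= -\frac{(n+b_1)(n+b_2)}{(2n+2)(2n+a_1+1)}.
\end{align*}
\caption{The coefficients in Theorem \ref{thm:intro}, for $n \ge 0$.}
\label{tab:qr}
\end{table}

\begin{theorem} \label{thm:intro}
Suppose that $a_i$, $b_j$, $b_j-a_i \notin \Z_{\le 0}$ for $i, j = 1, 2$, and that
$s := b_1+b_2-a_1-a_2-1$ has positive real part. Then, as $n \to \infty$,
\[
{}_3F_2\!\begin{pmatrix} 1, & a_1, & a_2 \\ & b_1, & b_2 \end{pmatrix}
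- \overset{n}{\underset{j=0}{\cfL}} \, \frac{\hat r(j)}{\hat q(j)}
= C \cdot \frac{(3n)^{\frac12-s}}{2^{2n+a_1+a_2}} \, \{1+O(1/n)\},
\]
where
\[
C := \frac{\pi^{\frac32} \, \vG(b_1) \, \vG(b_2) \, \vG(s)^2}
{\vG(a_1) \, \vG(a_2) \prod_{i,j=1}^2 \vG(b_j-a_i)}.
\]
\end{theorem}

With $O(n^{-1/2})$ in place of $O(1/n)$ this is \cite[Theorem 1.1]{EI2}.
The main results of that paper are its Theorems 3.2 and 3.3, on continued
fractions of straight and of twisted type. Both are contained in
Theorem \ref{thm:main} below.

The proof in \cite{EI2} compares a recessive solution of a three-term recurrence
with a dominant one. The former is estimated by Laplace's method for a double
integral. The latter is a second ${}_3F_2(1)$ series, which is cut into three
parts and estimated by a discrete Laplace method developed for the purpose.
One part is alternating, and bounding it forces extra conditions on the shift
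vector. The Casoratian of the two solutions is then found from connection formulas.

Here the second series never appears. The error is expressed exactly through the
recessive solution and the connection matrices, and the main point is to evaluate
this expression along a path of elementary lattice steps. One such step contributes
an explicit term, which is, to leading order, the increment of a single gamma
product. The contributions therefore telescope. Apart from the algebraic facts
of \cite{EI1} that define the continued fractions, we use only Thomae's
transformation and Stirling's formula.

Several ingredients are not new. The setting and the constants are those of
\cite{EI2}, as are the argument for Lemma \ref{lem:rho} and the idea of applying
Thomae's transformation to the recessive solution. Recovering all solutions of a
recurrence from one of them is the classical reduction of order; for its use with
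continued fractions see Waadeland \cite{Waadeland} and Cohen \cite[Chapter 1]{Cohen}.
The freedom to change the path in a product of such matrices was exploited by
Gosper \cite{Gosper}. General results on the form of the asymptotics, obtained
from the recurrence alone, are given by Cohen \cite[Chapter 2]{Cohen} and by
Weinbaum et al.\ \cite{WLKSK}. Our concern is the explicit constant, at every
admissible value of the parameters.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Contiguous and Recurrence Relations} \label{sec:contig}

For $\ba = (a_0,a_1,a_2;b_1,b_2)$ put $s = s(\ba) := b_1+b_2-a_0-a_1-a_2$ and
\[
f(\ba) = {}_3f_2(\ba) := \sum_{h=0}^{\infty}
\frac{\vG(a_0+h)\,\vG(a_1+h)\,\vG(a_2+h)}{h! \, \vG(b_1+h)\,\vG(b_2+h)}.
\]
This series is defined and holomorphic on the connected open set
\[
U := \{ \ba \in \C^5 : \rRe\, s(\ba) > 0, \ a_0, a_1, a_2 \notin \Z_{\le 0} \}.
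\]
Unless otherwise indicated, products run over $i = 0,1,2$ and $j = 1,2$.
Given $i$ and $j$, we write $\{i,\mu,\nu\} = \{0,1,2\}$ and $\{j,j'\} = \{1,2\}$.

\subsection{Contiguous Relations} \label{subsec:cr}

Let $\vL$ be the set of all $\bk = (k_0,k_1,k_2;l_1,l_2) \in \Z_{\ge0}^5$ with
$s(\bk) = 0$, and put $|\bk| := l_1+l_2$. Translation by $\bk \in \vL$ maps $U$
into itself and leaves $s$ unchanged. The {\sl basic} vector $\be_{ij}$ has $1$
in the places of $a_i$ and $b_j$, and $0$ elsewhere. Every $\bk \in \vL$ is a sum
of $|\bk|$ basic vectors. With $\1 := (1,1,1;1,1)$, set
\[
\bff(\ba) := \begin{pmatrix} f(\ba) \\ (s-1) f(\ba+\1) \end{pmatrix},
\qquad
w(\ba) := \frac{\prod_i \vG(a_i)}{\prod_{i,j} \vG(b_j-a_i)}.
\]
We quote the following from \cite[Theorem 1.1 and \S 3]{EI1}.
\begin{enumerate}
\item[(A)] If $\bm$, $\bm' \in \Z^5$ are distinct, then $f(\ba+\bm)$ and
$f(\ba+\bm')$ are linearly independent over $\C(\ba)$.
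\item[(B)] For $\bk \in \vL$ there are $2 \times 2$ matrices $M(\ba;\bk)$ over
$\Q(\ba)$ such that, for generic $\ba$ with $\rRe\, s > 1$, one has
$\bff(\ba+\bk) = M(\ba;\bk) \bff(\ba)$. They satisfy
\begin{gather}
M(\ba;\bk+\bk') = M(\ba+\bk;\bk') \, M(\ba;\bk), \label{eqn:chain} \\
\det M(\ba;\bk) = (-1)^{|\bk|} \, w(\ba+\bk)/w(\ba), \label{eqn:det} \\
M(\ba;\be_{ij}) = \frac{1}{(b_j-a_\mu)(b_j-a_\nu)}
\begin{pmatrix}
a_i(b_j-a_\mu-a_\nu) & 1 \\
(s-1)a_0a_1a_2 & a_\mu a_\nu - b_j(b_{j'}-a_i-1)
\end{pmatrix}. \label{eqn:basic}
\end{gather}
\end{enumerate}
Our $M$ is the connection matrix $A$ of \cite{EI1} conjugated by
$\mathrm{diag}(1,s-1)$. Formula \eqref{eqn:basic} comes from multiplying the
contiguous matrices $A_i^+$ and $A_{j+2}^+$ tabulated there.

Writing $x_+ := \max\{x,0\}$, define
\begin{gather*}
\langle \ba;\bk \rangle := \prod_{i,j} (b_j-a_i;\,(l_j-k_i)_+), \qquad
\rho(\ba;\bk) := -\langle \ba;\bk \rangle \, M_{12}(\ba;\bk), \\
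\gamma(\ba;\bk) := \frac{\vG(s)^2 \, w(\ba)}{\langle \ba;\bk \rangle}
= \frac{\vG(s)^2 \prod_i \vG(a_i)}{\prod_{i,j} \vG(b_j-a_i+(l_j-k_i)_+)}.
\end{gather*}
These are the functions $\rho$ and $\gamma$ of \cite{EI2}. The next lemma lets us
avoid any genericity assumption on the differences $b_j-a_i$.

\begin{lemma} \label{lem:rho}
For every $\bk \in \vL$ the function $\rho(\ba;\bk)$ is a polynomial in $\ba$.
\end{lemma}
{\it Proof}.
By \eqref{eqn:chain} and \eqref{eqn:basic}, each decomposition of $\bk$ into basic
steps gives a common denominator for the entries of $M(\ba;\bk)$. A step
contributes the current value of $b_j-a_i$ to it precisely when it raises that
difference. Fix $(i,j)$ and choose a decomposition containing $\min\{k_i,l_j\}$
copies of $\be_{ij}$. If $l_j \le k_i$, no step raises $b_j-a_i$. Otherwise no step
lowers it and exactly $l_j-k_i$ steps raise it. In both cases the factors of type
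$b_j-a_i$ multiply to $(b_j-a_i;\,(l_j-k_i)_+)$. The least common denominator
divides each of the six denominators so obtained, hence it divides
$\langle \ba;\bk \rangle$. \hfill $\Box$

\subsection{Casoratian} \label{subsec:cas}

For $\bm \in \vL$ let $\bv(\bm)$ be the first row of $M(\ba;\bm)$, so that
$f(\ba+\bm) = \bv(\bm) \bff(\ba)$. Suppressing the dependence on $\ba$, put
\[
W(\bm) := (-1)^{|\bm|} \, w(\ba+\bm), \qquad
\vO(\bm,\bm') := -w(\ba) \det \begin{pmatrix} \bv(\bm) \\ \bv(\bm') \end{pmatrix}.
\]
We write $\bm \preceq \bm'$ when $\bm'-\bm \in \vL$.

\begin{lemma} \label{lem:omega}
Let $\0 \preceq \bm \preceq \bm' \preceq \bm''$. Then $\vO(\bm,\bm')$ is holomorphic
on $U$, and there
\begin{gather}
\vO(\0,\bm) = \rho(\ba;\bm) \, \gamma(\ba;\bm)/\vG(s)^2, \label{eqn:initial} \\
f(\ba+\bm') \, \vO(\bm,\bm'') - f(\ba+\bm'') \, \vO(\bm,\bm')
= f(\ba+\bm) \, \vO(\bm',\bm''), \label{eqn:cramer} \\
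W(\bm+\be_{ij}) - W(\bm) = Q_{ij}(\ba+\bm) \, \vO(\bm,\bm+\be_{ij}), \label{eqn:key}
\end{gather}
where $Q_{ij}(\ba) := (b_j-a_\mu)(b_j-a_\nu) + a_i(b_{j'}-a_i-1)$.
\end{lemma}
{\it Proof}.
Put $\bk := \bm'-\bm$. By \eqref{eqn:chain}, $\bv(\bm')$ is a multiple of
$\bv(\bm)$ plus $M_{12}(\ba+\bm;\bk)$ times the second row of $M(\ba;\bm)$.
Hence \eqref{eqn:det} gives
\[
\vO(\bm,\bm') = -W(\bm) \, M_{12}(\ba+\bm;\bk)
= (-1)^{|\bm|} \, \rho(\ba+\bm;\bk) \, \gamma(\ba+\bm;\bk)/\vG(s)^2.
\]
This proves \eqref{eqn:initial} and, by Lemma \ref{lem:rho}, the holomorphy.
It now suffices to check the other two identities for generic $\ba$ with
$\rRe\, s > 1$. Identity \eqref{eqn:cramer} is Cramer's relation among the three
plane vectors $\bv(\bm)$, $\bv(\bm')$, $\bv(\bm'')$, applied to $\bff(\ba)$.
Finally, \eqref{eqn:basic} and the functional equation of $\vG$ give
\begin{equation} \label{eqn:step}
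\frac{\vO(\bm,\bm+\be_{ij})}{W(\bm)} = \frac{-1}{(b_j-a_\mu)(b_j-a_\nu)}, \qquad
\frac{W(\bm+\be_{ij})}{W(\bm)} = \frac{-a_i(b_{j'}-a_i-1)}{(b_j-a_\mu)(b_j-a_\nu)},
\end{equation}
with the right-hand sides evaluated at $\ba+\bm$. This yields \eqref{eqn:key}.
\hfill $\Box$

\subsection{Recurrence Relations} \label{subsec:rr}

Fix a nonzero {\sl seed} $\bk = (k_0,k_1,k_2;l_1,l_2) \in \vL$. Let $\sigma$ be the
identity ({\sl straight} case) or a cyclic permutation of order three of the upper
entries ({\sl twisted} case). Put $\bm_0 := \0$ and
\[
\bm_{n+1} := \bm_n + \sigma^n(\bk), \qquad f_n := f(\ba+\bm_n), \qquad
\vO_{h,n} := \vO(\bm_h,\bm_n).
\]
By (A) the rows $\bv(\bm_{n+1})$ and $\bv(\bm_{n+2})$ are independent. So there are
$q(n)$, $r(n+1) \in \Q(\ba)$ such that $x_n = \bv(\bm_n)$ satisfies
\begin{equation} \label{eqn:rec}
x_n = q(n) \, x_{n+1} + r(n+1) \, x_{n+2}, \qquad n \ge 0.
\end{equation}
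Then $x_n = f_n$ satisfies \eqref{eqn:rec} too, and by (A) this property determines
$q(n)$ and $r(n+1)$. They are therefore the coefficients of \cite[\S 2.3]{EI2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Continued Fractions} \label{sec:cf}

Set $r(0) := 1$. We call the continued fraction with approximants
\[
K_n := \overset{n}{\underset{j=0}{\cfL}} \, \frac{r(j)}{q(j)}
= \frac{r(0)}{q(0)} \mathop{}_{+} \frac{r(1)}{q(1)} \mathop{}_{+ \, \cdots \, +}
\frac{r(n)}{q(n)}
\]
{\sl well defined} at $\ba$ if all $q(j)$ and $r(j)$ are regular there and no
$r(j)$ vanishes. As usual, $K_n$ means the ratio $A_n/B_n$ of the canonical
numerator and denominator.

\subsection{An Exact Error Formula} \label{subsec:exact}

\begin{proposition} \label{prop:exact}
Let the continued fraction be well defined at $\ba \in U$. Then
\begin{equation} \label{eqn:AB}
(\vO_{1,n+2}, \, \vO_{0,n+2}) = \vO_{n+1,n+2} \cdot (A_n, \, B_n).
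\end{equation}
If moreover $f_0 \, \vO_{0,n+2} \neq 0$, then
\begin{equation} \label{eqn:exact}
\frac{f_1}{f_0} - K_n = \frac{\vO_{0,1}}{f_0} \cdot \frac{f_{n+2}}{\vO_{0,n+2}}.
\end{equation}
\end{proposition}
{\it Proof}.
The quantities $x_h := \vO_{h,n+2}$, $0 \le h \le n+2$, depend linearly on
$\bv(\bm_h)$, so they satisfy \eqref{eqn:rec} for generic parameters. They are
holomorphic on $U$, so they satisfy it at $\ba$ as well. Since $x_{n+2} = 0$,
running the recurrence backwards gives \eqref{eqn:AB}. If $x_0 \neq 0$, then
$K_n = x_1/x_0$, and \eqref{eqn:exact} is \eqref{eqn:cramer} for the triple
$(\0,\bm_1,\bm_{n+2})$. \hfill $\Box$

\subsection{Main Results on Continued Fractions} \label{subsec:main}

The {\sl mean step} is
\[
\bp = (p_0,p_1,p_2;l_1,l_2) := \tfrac13 \{\bk + \sigma(\bk) + \sigma^2(\bk)\};
\]
the shift vector of \cite{EI2} is $3\bp$. From now on we assume that
\begin{equation} \label{eqn:cone}
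\max\{p_0,p_1,p_2\} < \min\{l_1,l_2\}.
\end{equation}
The numbers $p_i$ and $s_2 := p_0p_1+p_1p_2+p_2p_0-l_1l_2$ are then positive
(Lemma \ref{lem:cone}), and we put
\[
D := \frac{(-1)^{l_1+l_2} \prod_i p_i^{p_i}}{\prod_{i,j} (l_j-p_i)^{l_j-p_i}},
\qquad
e(\ba) := (2\pi)^{\frac32} \,
\frac{\prod_{i,j} (l_j-p_i)^{2(l_j-p_i)+b_j-a_i-\frac12}}
{s_2^{2s-1} \prod_i p_i^{2p_i+a_i-\frac12}}.
\]

\begin{theorem} \label{thm:main}
Under \eqref{eqn:cone} one has $|D| > 1$. Let $\ba \in U$ be a point at which
$f(\ba) \neq 0$ and the continued fraction is well defined. Then, as $n \to \infty$,
\begin{equation} \label{eqn:main}
\frac{f(\ba+\bk)}{f(\ba)} - K_n
= \frac{\rho(\ba;\bk) \, e(\ba) \, \gamma(\ba;\bk)}{f(\ba)^2}
\cdot D^{-n} \cdot n^{\frac12-s} \, \{1+O(1/n)\}.
\end{equation}
The $O$-term is uniform on compact subsets of $\{\ba \in U : f(\ba) \neq 0\}$.
\end{theorem}

The proof is given in \S\ref{sec:error}. We first spell out the two cases.

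\begin{corollary}[Straight Case] \label{cor:straight}
Estimate \eqref{eqn:main} holds with $\bp = \bk$ for every seed such that
$k_i < l_j$ for all $i$ and $j$.
\end{corollary}

This contains \cite[Theorem 3.2]{EI2}, where the seed is required to satisfy
$k_1, k_2 \le k_0 < l_1 \le l_2 < k_1+k_2$ together with one of two further
polynomial inequalities.

\begin{corollary}[Twisted Case] \label{cor:twisted}
Estimate \eqref{eqn:main} holds for every seed with $l_1 < 2l_2$ and $l_2 < 2l_1$.
In this case
\begin{align*}
D &= \frac{(-l_1-l_2)^{l_1+l_2}}{(2l_1-l_2)^{2l_1-l_2} \, (2l_2-l_1)^{2l_2-l_1}}, \\
e(\ba) &= \frac{(2\pi)^{\frac32} \prod_j (2l_j-l_{j'})^{2(2l_j-l_{j'})+2b_j-b_{j'}+s-\frac32}}
{3^{s-\frac12} \, (l_1+l_2)^{2(l_1+l_2)+a_0+a_1+a_2-\frac32} \,
(l_1^2-l_1l_2+l_2^2)^{2s-1}}.
\end{align*}
\end{corollary}
{\it Proof}.
Substitute $p_i = (l_1+l_2)/3$, $l_j-p_i = (2l_j-l_{j'})/3$ and
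$s_2 = (l_1^2-l_1l_2+l_2^2)/3$, and use $\sum_i (b_j-a_i) = 2b_j-b_{j'}+s$.
\hfill $\Box$ \par\medskip

This contains \cite[Theorem 3.3]{EI2}, which assumes
$l_1 \le l_2 \le \frac12(1+\sqrt3) \, l_1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recessive Sequences} \label{sec:rs}

Expanding, and using $l_1+l_2 = p_0+p_1+p_2$, one finds
\begin{gather}
p_i = (l_j-p_\mu) + (l_{j'}-p_\nu), \label{eqn:split} \\
s_2 = (l_j-p_\mu)(l_j-p_\nu) + p_i(l_{j'}-p_i) = p_1p_2 - (l_1-p_0)(l_2-p_0).
\label{eqn:s2}
\end{gather}

\begin{lemma} \label{lem:cone}
Condition \eqref{eqn:cone} implies $p_i > 0$, $s_2 > 0$ and $|D| > 1$.
\end{lemma}
{\it Proof}.
The first two claims follow from \eqref{eqn:split} and \eqref{eqn:s2}. For the last,
take \eqref{eqn:split} with $j = 1$ and the three cyclic orders $(i,\mu,\nu)$.
Each of the six differences $l_j-p_i$ occurs exactly once, so it suffices to apply
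$(x+y)^{x+y} > x^x y^y$ three times. \hfill $\Box$

\begin{proposition} \label{prop:rs}
Uniformly for $\bc$ in compact subsets of $\{\rRe\, s(\bc) > 0\}$, and with
$s = s(\bc)$,
\[
f(\bc+n\bp) = \varphi_n \, \{1+O(1/n)\}, \qquad
\varphi_n := \vG(s) \, (s_2 n^2)^{-s}.
\]
\end{proposition}
{\it Proof}.
Thomae's transformation \cite[Corollary 3.3.6]{AAR} states that, for $\ba \in U$
with $\rRe\, a_0 > 0$,
\[
f(\ba) = \frac{\vG(s) \, \vG(a_1) \, \vG(a_2)}{\vG(s+a_1) \, \vG(s+a_2)}
\sum_{h=0}^{\infty} \frac{(s;\,h)}{h!} \prod_{t=0}^{h-1} u_t,
\qquad u_t := \prod_{j=1}^2 \frac{b_j-a_0+t}{s+a_j+t}.
\]
Take $\ba = \bc+n\bp$. The prefactor is $\vG(s)(p_1p_2n^2)^{-s}\{1+O(1/n)\}$.
The $j$-th factor of $u_t$ has the form
\[
\frac{(l_j-p_0)n+t+O(1)}{p_jn+t+O(1)}, \qquad
\mbox{where $0 < l_j-p_0 < p_j$ by \eqref{eqn:split}}.
\]
Thus $u_t = z + O((1+t)/n)$ uniformly in $t$, with
$z := (l_1-p_0)(l_2-p_0)/(p_1p_2) \in (0,1)$. Also, for some $\delta \in (0,1)$
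depending only on $\bp$, each factor has modulus at most $1-\delta n/(n+t)$ once
$n$ is large.

Fix a large $n_0$ with $\delta n_0 > \rRe\, s+2$. For $n \ge n_0$ we have
$|u_t| \le V_t := 1-\delta n_0/(n_0+t)$, and letting $n \to \infty$ gives
$z \le V_t$ as well. Since $V_t \ge 1-\delta$ and
$\prod_{t<h} V_t = O(h^{-\delta n_0})$, replacing the factors one at a time yields
\[
\Big| \prod_{t<h} u_t - z^h \Big|
\le \frac{1}{1-\delta} \prod_{t<h} V_t \cdot \sum_{t<h} |u_t-z|
= O(h^{2-\delta n_0}/n), \qquad h \ge 1.
\]
As $(s;\,h)/h! = O(h^{\rRe\, s-1})$, these errors are summable, and the series
equals $(1-z)^{-s}+O(1/n)$ by the binomial theorem. Finally
$p_1p_2(1-z) = s_2$ by \eqref{eqn:s2}. \hfill $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Casoratian and Error Estimates} \label{sec:error}

In this section the $O$-terms are uniform for $\ba$ in compact subsets of $U$.

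\subsection{Telescoping} \label{subsec:tel}

Write $\bm_n = n\bp+\bd_n$, where $\bd_n$ has period three in $n$.
Since $\sum_i p_i = \sum_{i,j} (l_j-p_i)$ and $|\bm_n| = n(l_1+l_2)$, Stirling's
formula gives
\[
W(\bm_n) = (2\pi)^{-\frac32} \, D^n \, n^{\frac32-3s} \,
\frac{\prod_i p_i^{a_i-\frac12}}{\prod_{i,j} (l_j-p_i)^{b_j-a_i-\frac12}}
\, \{1+O(1/n)\}.
\]
A priori $\ba+\bd_n$ should stand for $\ba$ on the right, but this makes no
difference. Indeed, $\bd_n = \0$ in the straight case. In the twisted case
$p_0 = p_1 = p_2$, so the right-hand side depends only on $a_0+a_1+a_2$, $b_1$ and
$b_2$, which $\bd_n$ leaves unchanged. Hence, if we put
\[
\kappa_n := s_2 \, n^2 \, \varphi_n^2, \qquad T_n := W(\bm_n)/\kappa_n,
\]
then
\begin{equation} \label{eqn:T}
1/T_n = \vG(s)^2 \, e(\ba) \, D^{2-n} \, n^{\frac12-s} \, \{1+O(1/n)\}.
\end{equation}
The following proposition takes the place of the analysis of a dominant solution.

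\begin{proposition} \label{prop:tel}
For each fixed $h \ge 0$ one has
$\vO_{h,n}/f_n = T_n \, \{f_h+O(1/n)\}$ as $n \to \infty$.
\end{proposition}
{\it Proof}.
Go from $\bm_n$ to $\bm_{n+1}$ in $|\bk|$ basic steps, and let
$\bm \to \bm' = \bm+\be_{ij}$ be one of them. Both points are $n\bp+O(1)$.
So for $n \ge n_0$, where $n_0 \ge h$ is large, Proposition \ref{prop:rs} and
\eqref{eqn:s2} show that
\[
Q_{ij}(\ba+\bm) \, f(\ba+\bm) \, f(\ba+\bm') = \kappa_n \{1+O(1/n)\} \neq 0.
\]
By \eqref{eqn:step}, both $W(\bm)$ and $W(\bm')$ are $O(|W(\bm_n)|)$.
Put $Y(\bm) := \vO(\bm_h,\bm)/f(\ba+\bm)$. Identity \eqref{eqn:cramer} for the
triple $(\bm_h,\bm,\bm')$, followed by \eqref{eqn:key}, gives
\[
Y(\bm') - Y(\bm)
= \frac{f_h \, \{W(\bm')-W(\bm)\}}{Q_{ij}(\ba+\bm) \, f(\ba+\bm) \, f(\ba+\bm')}
= f_h \, \frac{W(\bm')-W(\bm)}{\kappa_n} + O(|T_n|/n).
\]
Add these over the $|\bk|$ steps and use $\kappa_{n+1} = \kappa_n\{1+O(1/n)\}$
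to get
\[
Y(\bm_{n+1}) - Y(\bm_n) = f_h \, (T_{n+1}-T_n) + O(|T_n|/n).
\]
Summing again, we obtain
\[
Y(\bm_n) = f_h \, T_n + O(1) + O\Big( \sum_{t=n_0}^{n-1} |T_t|/t \Big).
\]
By \eqref{eqn:T} and $|D| > 1$ the sequence $|T_t|/t$ grows geometrically, so both
error terms are $O(|T_n|/n)$. \hfill $\Box$

\subsection{Error Estimates} \label{subsec:ee}

{\it Proof of Theorem $\ref{thm:main}$}.
Lemma \ref{lem:cone} gives $|D| > 1$. As $f_0 \neq 0$, Proposition \ref{prop:tel}
shows that $\vO_{0,n+2}/f_{n+2} = f_0 \, T_{n+2} \{1+O(1/n)\}$, which is nonzero for
large $n$. So \eqref{eqn:exact} applies and becomes
\[
\frac{f_1}{f_0} - K_n = \frac{\vO_{0,1}}{f_0^2 \, T_{n+2}} \, \{1+O(1/n)\}.
\]
Inserting \eqref{eqn:initial} and \eqref{eqn:T} gives \eqref{eqn:main}.
\hfill $\Box$

\begin{remark}
The constant in \eqref{eqn:main} is nonzero. Otherwise $K_n$ would be eventually
constant, contrary to $A_nB_{n-1}-A_{n-1}B_n = \pm \, r(0) \cdots r(n) \neq 0$.
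\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Back to the Original Series} \label{sec:back}

For Theorem \ref{thm:intro} take $\bk = (0,1,1;1,1)$ and
$\sigma(a_0,a_1,a_2;b_1,b_2) = (a_2,a_0,a_1;b_1,b_2)$. The next lemma identifies
the coefficients; compare \cite[Example 9.1]{EI2}.

\begin{lemma} \label{lem:ex}
For this seed $\rho(\ba;\bk) = 1$ and
\begin{equation} \label{eqn:ex}
a_1a_2 \, f_0 = (b_1b_2-a_0a_1) \, f_1 - (b_1-a_1)(b_2-a_1) \, f_2.
\end{equation}
\end{lemma}
{\it Proof}.
Since $\bk = \be_{11}+\be_{22}$, formulas \eqref{eqn:chain} and \eqref{eqn:basic}
give
\[
M_{12}(\ba;\bk) =
\frac{a_2(b_2-a_0-a_1-1) + a_0a_2 - b_1(b_2-a_1-1)}
{(b_2-a_0)(b_2-a_1-1)(b_1-a_0)(b_1-a_2)}
= \frac{-1}{(b_1-a_0)(b_2-a_0)},
\]
so $\rho = 1$. Next, with $P(h) := (h+b_1)(h+b_2)$, one has
\begin{multline*}
a_1a_2 \, P(h) - (b_1b_2-a_0a_1)(h+a_1)(h+a_2) + (b_1-a_1)(b_2-a_1) \, h(h+a_2) \\
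= a_1 \{ (h+a_0)(h+a_1)(h+a_2) - h \, P(h) \},
\end{multline*}
because both sides are quadratic in $h$ and agree at $h = 0$, $-a_1$, $-a_2$.
Let $t_h$ be the $h$-th term of $f_0$. Multiply by $t_h/P(h)$ and sum over
$h \ge 0$. The three terms on the left produce the three terms of \eqref{eqn:ex},
the last after a shift of $h$ by one. The right-hand side becomes
$a_1 \sum_h \{(h+1)t_{h+1} - ht_h\}$, which is $0$ since
$t_h = O(h^{-1-\rRe\, s})$. \hfill $\Box$ \par\medskip\noindent
{\it Proof of Theorem $\ref{thm:intro}$}.
Take $\ba = (1,a_1,a_2;b_1,b_2)$. Apply \eqref{eqn:ex} and its two cyclic images
at the points $\ba+n(2,2,2;3,3)+\bm_i$, where $\bm_0 = \0$,
$\bm_1 = (0,1,1;1,1)$ and $\bm_2 = (1,1,2;2,2)$. Comparing with Table
\ref{tab:qr}, we find $q(n) = \hat q(n+1)$ and $r(n+1) = \hat r(n+2)$ for all
$n \ge 0$. So the continued fraction of \S\ref{sec:cf} is well defined at $\ba$,
and the $n$-th approximant in Theorem \ref{thm:intro} is
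$\hat K_n = 1/(1-K_{n-1})$.

Since $a_0 = 1$, the series $f_1$ is $f_0$ without its first term. Thus
\[
f_0 - f_1 = \tau := \frac{\vG(a_1) \, \vG(a_2)}{\vG(b_1) \, \vG(b_2)} \neq 0,
\]
and the series in Theorem \ref{thm:intro} is $f_0/\tau$. Put $N := n+1$.
Proposition \ref{prop:tel} with $h = 0, 1$ gives
\[
\vO_{0,N} - \vO_{1,N} = \tau f_N T_N \{1+O(1/n)\} \neq 0
\]
for large $n$. Then $\hat K_n = \vO_{0,N}/(\vO_{0,N}-\vO_{1,N})$ by \eqref{eqn:AB},
and \eqref{eqn:cramer} yields
\[
\frac{f_0}{\tau} - \hat K_n
= \frac{f_N \, \vO_{0,1}}{\tau \, (\vO_{0,N}-\vO_{1,N})}
= \frac{\vO_{0,1}}{\tau^2 \, T_{n+1}} \, \{1+O(1/n)\}.
\]
Here $\vO_{0,1} = \tau/\prod_{i,j=1}^2 \vG(b_j-a_i)$ by \eqref{eqn:initial} and
Lemma \ref{lem:ex}. Corollary \ref{cor:twisted} gives $D = 4$ and
$e(\ba) = \pi^{3/2} \, 3^{1/2-s} \, 2^{-a_1-a_2-2}$. The theorem now follows from
\eqref{eqn:T}. \hfill $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
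\section{Some Examples} \label{sec:example}

\begin{example}
For $a_1 = a_2 = 1$ and $b_1 = b_2 = 2$ the series in Theorem \ref{thm:intro} is
$\pi^2/6$. The approximants begin $1$, $\frac32$, $\frac{13}{8}$, $\frac{59}{36}$,
$\frac{355}{216}$, and the leading term of the error is
$\pi^{3/2}(3n)^{-1/2} \, 4^{-n-1}$. At $n = 4$ this is $1.57 \times 10^{-3}$,
while the true error is $1.42 \times 10^{-3}$.
\end{example}

\begin{example}
The twisted seed $(2,2,1;2,3)$ has $l_2/l_1 = 3/2 > (1+\sqrt3)/2$, so it lies
outside the range of \cite[Theorem 3.3]{EI2}. Corollary \ref{cor:twisted} applies,
with $D = -3125/256$. Likewise the straight seed $(5,5,5;6,9)$ satisfies neither of
the two further inequalities in \cite[Theorem 3.2]{EI2}, but Corollary
\ref{cor:straight} applies, with $D = -(3125/256)^3$.
\end{example}

\end{document}
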